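\documentclass{amsart}

\title{Hall--Littlewood polynomials of type BC, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 33D45}
\keywords{Koornwinder polynomials, Hall--Littlewood polynomials, orthogonal polynomials, constant terms}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{abstract}
Venkateswaran found a closed formula for the Koornwinder polynomials at $q=0$ and computed their norms. We give a short, self-contained proof of this theorem, for all partitions and all five parameters. The formula is a product of operators, each of which adds one variable. A commutation relation for these operators gives the leading coefficients. Cauchy's formula in a single variable gives the orthogonality and the norms, and also a one-term recurrence for Gustafson's constant term at $q=0$. No enumeration of signed permutations and no result at $q\neq0$ is needed.
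\end{abstract}

\maketitle

\section{Introduction}

Macdonald \cite{MacO} attached to each root system a family of orthogonal polynomials depending on a parameter $q$. At $q=0$ they can be written as a single sum over the Weyl group, and in type $A$ this sum is the Hall--Littlewood polynomial \cite[Ch.~III]{Mac}. Koornwinder \cite{K} enlarged the family of type $BC_n$ to one with six parameters $q,t,t_0,\dots,t_3$. The total mass of its density is given by an integral of Gustafson \cite{G}.

The main theorem of Venkateswaran's paper \cite{V} (published in revised form as \cite{V2}) is that the Koornwinder polynomials at $q=0$ are again given by a sum over the Weyl group. More precisely, the sum $K_\lambda$ of Definition \ref{def:K} is a $BC_n$-symmetric Laurent polynomial, it is monic and triangular for dominance, and the $K_\lambda$ are orthogonal for the $q=0$ density, with explicit norms. The proof in \cite{V} consists of three computations. The leading coefficient is found by enumerating signed permutations according to several statistics. For orthogonality, both polynomials are expanded over the group and the resulting integrals are treated in four cases, after which the surviving terms are enumerated again. The constant term is shown to satisfy a two-term recurrence, and Gustafson's product is checked to be a solution.

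We derive the whole theorem from two short lemmas. Up to a scalar, $K_\lambda=S_{\lambda_1}\cdots S_{\lambda_n}1$, where each operator $S_r$ adds a variable. Let $L_r$ remove a variable by taking the coefficient of its $r$th power. On polynomials of degree at most $r$ in each variable, the lemmas give
\[
L_rS_r-tS_rL_r=\text{a scalar},\qquad \langle S_rh,f\rangle=\langle h,L_rf\rangle\quad(r\geq1).
\]
The first relation comes from sending one variable to infinity, and the second from Cauchy's formula in that variable. The first shows that $L_{\lambda_1}$ simply deletes the largest part from $K_\lambda$. Orthogonality and the norms then follow from the second by a one-line induction. The same two lemmas, applied to one further operator, give the constant term directly as a product.

Several ingredients have a history. Cancelling half of the density against one term of a symmetrization is Macdonald's method \cite[\S10]{MacO}. Van Diejen, de la Maza and Ryom-Hansen \cite{vDMR} extended it to Bernstein--Szeg\H{o} densities on reduced root systems, for weights far enough from the walls; they obtain leading coefficients from the geometry of weights and Poincar\'e series. Extracting coefficients and residues one variable at a time is already done, summand by summand, in \cite{V}, where the geometric sum in \eqref{eq:geom} also appears. Operators that add a part to a Hall--Littlewood polynomial are classical in type $A$; see \cite[Ch.~III, \S2]{Mac} and \cite{J}. Rains \cite{R} computed the norms for general $q$ from adjoint pairs of difference and integral operators, and we evaluate the constant \eqref{eq:const} by the specialization used in \cite[Lemma 2.2]{R}. Finally, our commutation relation is of $q$-boson type. Van Diejen and Emsiz \cite{vDE} related the $K_\lambda$ to $q$-bosons, taking Venkateswaran's theorem as input. None of these works is needed to follow the proofs below.

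Section \ref{sec:sym} fixes the notation and proves the main theorem, which consists of Theorems \ref{thm:tri}, \ref{thm:ct} and \ref{thm:orth} and Corollary \ref{cor:lim}. Section \ref{sec:nonsym} is a short supplement that recovers the nonsymmetric closed formula of \cite{V} and its norms.

\section{Symmetric Hall--Littlewood polynomials of type BC}\label{sec:sym}

\subsection{Background and Notation}

The parameters $t,t_0,\dots,t_3,a,b$ are complex numbers of modulus less than $1$. We put
\[
\tau=t_0t_1t_2t_3,\qquad p(y)=\prod_{k=0}^3(1-t_ky),\qquad [m]=\frac{1-t^m}{1-t},\qquad [m]!=[1][2]\cdots[m].
\]
A partition is an $n$-tuple of integers $\lambda_1\geq\dots\geq\lambda_n\geq0$. We write $m_r=m_r(\lambda)$ for the number of parts equal to $r$, and $\widehat\lambda=(\lambda_2,\dots,\lambda_n)$. The dominance order $\mu\leq\lambda$ means that $\mu_1+\dots+\mu_k\leq\lambda_1+\dots+\lambda_k$ for all $k$. Define the nonzero constants
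\begin{equation}\label{eq:v}
v_{\lambda+}=\prod_{r\geq1}[m_r]!\;\prod_{i=1}^{m_1}(1-\tau t^{2m_0+i-1}),\qquad
v_\lambda=v_{\lambda+}\,[m_0]!\,\prod_{i=1}^{m_0}(1-abt^{i-1}).
\end{equation}

The hyperoctahedral group $B_n$ permutes and inverts the variables $z_1,\dots,z_n$. Let $\cP_n$ be the space of $B_n$-invariant Laurent polynomials, with $\cP_0=\mathbb{C}$. The orbit sums $m_\lambda=\sum_{\nu\in B_n\lambda}z^\nu$ form a basis. For $f\in\cP_n$, we write $\deg f\leq r$ if no variable occurs in $f$ with exponent greater than $r$.

The Koornwinder density at $q=0$ is
\begin{equation}\label{eq:density}
\tilde\Delta^{(n)}=\frac1{2^nn!}\prod_{i=1}^n\frac{1-z_i^{\pm2}}{p(z_i)p(z_i^{-1})}\prod_{1\leq i<j\leq n}\frac{1-z_i^{\pm1}z_j^{\pm1}}{1-tz_i^{\pm1}z_j^{\pm1}},
\end{equation}
where a binomial containing $\pm$ stands for the product over all choices of signs. With $dT$ the normalized Haar measure on the unit torus $T_n$, we set
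\[
\langle f,g\rangle_n=\int_{T_n}fg\,\tilde\Delta^{(n)}\,dT,\qquad Z_n=Z_n(t_0,t_1,t_2,t_3)=\langle1,1\rangle_n,\qquad Z_0=1.
\]

\begin{definition}[\cite{V}]\label{def:K}
Let
\begin{gather}
u_0(y)=\frac{(1-a/y)(1-b/y)}{1-y^{-2}},\qquad u_r(y)=\frac{y^r\,p(1/y)}{1-y^{-2}}\quad(r\geq1),\notag\\
\gamma(y,z)=\frac{1-ty^{-1}z^{\pm1}}{1-y^{-1}z^{\pm1}}=\frac{y+t^2y^{-1}-t(z+z^{-1})}{y+y^{-1}-(z+z^{-1})}.\label{eq:gamma}
\end{gather}
For a partition $\lambda$, put
\begin{equation}\label{eq:K}
R_\lambda=\sum_{w\in B_n}w\Bigg(\prod_{i=1}^nu_{\lambda_i}(z_i)\prod_{1\leq i<j\leq n}\gamma(z_i,z_j)\Bigg),\qquad K_\lambda=\frac{R_\lambda}{v_\lambda}.
\end{equation}
\end{definition}

We now introduce the two operators.

\begin{definition}
Let $u(y)$ be a Laurent polynomial divided by $1-y^{-2}$. For $h\in\cP_{n-1}$, put
\begin{equation}\label{eq:S}
S_uh=\sum_{i=1}^n\ \sum_{y\in\{z_i,\,1/z_i\}}u(y)\,h(z_1,\dots,z_{i-1},z_{i+1},\dots,z_n)\prod_{j\neq i}\gamma(y,z_j),
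\end{equation}
and abbreviate $S_{u_r}$ to $S_r$. For $f\in\cP_n$ with $\deg f\leq r$, let $L_rf\in\cP_{n-1}$ be the coefficient of $z_n^r$ in $f$. Since $f$ is invariant under $z_n\mapsto1/z_n$,
\[
L_rf=\lim_{z_n\to\infty}z_n^{-r}f=\lim_{z_n\to0}z_n^{r}f .
\]
On $\cP_0$ we set $L_r=0$.
\end{definition}

Group the terms of \eqref{eq:K} according to $y=w(z_1)$. Since $\gamma(y,z)=\gamma(y,1/z)$, this gives
\begin{equation}\label{eq:rec}
R_\lambda=S_{\lambda_1}R_{\widehat\lambda}=S_{\lambda_1}\cdots S_{\lambda_n}1.
\end{equation}

\subsection{Main Results}

We begin with the commutation relation.

\begin{lemma}\label{lem:comm}
Let $r\geq0$, and suppose that $y^{-r}u(y)\to\alpha$ and $y^{-r}u(1/y)\to\beta$ as $y\to\infty$, with $\alpha,\beta$ finite. If $h\in\cP_{n-1}$ and $\deg h\leq r$, then $S_uh\in\cP_n$, $\deg S_uh\leq r$, and
\begin{equation}\label{eq:comm}
L_rS_uh=(\alpha+\beta t^{2n-2})\,h+t\,S_uL_rh.
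\end{equation}
\end{lemma}

\begin{proof}
The group $B_n$ permutes the $2n$ terms of \eqref{eq:S}, and their denominators divide the Weyl denominator $D=\prod_i(z_i-z_i^{-1})\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})$. So $D\cdot S_uh$ is an antisymmetric Laurent polynomial. It is therefore divisible by $D$, and $S_uh\in\cP_n$.

Multiply \eqref{eq:S} by $z_n^{-r}$ and let $z_n\to\infty$. By \eqref{eq:gamma},
\[
\gamma(\infty,z)=1,\qquad\gamma(0,z)=t^2,\qquad\gamma(y,\infty)=t.
\]
Hence the two terms with $i=n$ tend to $\alpha h$ and $\beta t^{2n-2}h$, and the sum of the others tends to $tS_uL_rh$. The limit is finite, so $\deg S_uh\leq r$, and \eqref{eq:comm} follows.
\end{proof}

\begin{theorem}[Triangularity]\label{thm:tri}
For every partition $\lambda$, we have $K_\lambda\in\cP_n$ and
\[
K_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu
\]
for some constants $c_{\lambda\mu}$. Moreover, $L_{\lambda_1}K_\lambda=K_{\widehat\lambda}$.
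\end{theorem}

\begin{proof}
Lemma \ref{lem:comm} applies to $u_r$ with $\alpha=1$ and $\beta=-\kappa_r$, where $\kappa_0=ab$, $\kappa_1=\tau$, and $\kappa_r=0$ for $r\geq2$. By \eqref{eq:rec}, we get $R_\lambda\in\cP_n$ and $\deg R_\lambda\leq\lambda_1$.

Let $r=\lambda_1$ and $m=m_r(\lambda)$. Then $R_\lambda=S_r^mR_\nu$, where all parts of $\nu$ are less than $r$, so that $L_rR_\nu=0$. Moving $L_r$ past the $m$ factors $S_r$ by \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:geom}
L_rR_\lambda=\sum_{i=1}^mt^{i-1}(1-\kappa_rt^{2n-2i})\,R_{\widehat\lambda}=[m](1-\kappa_rt^{2n-m-1})\,R_{\widehat\lambda}.
\end{equation}
By \eqref{eq:v}, the scalar is $v_\lambda/v_{\widehat\lambda}$, because $n=m$ if $r=0$ and $n=m+m_0$ if $r=1$. Thus $L_{\lambda_1}K_\lambda=K_{\widehat\lambda}$. By iteration, $m_\lambda$ has coefficient $1$ in $K_\lambda$.

Finally, fix $k$ and a generic point $z$, replace $z_1,\dots,z_k$ by $sz_1,\dots,sz_k$, and let $s\to\infty$. In each term of \eqref{eq:K} the factors $\gamma$ stay bounded, while a factor $u_{\lambda_i}$ containing a scaled variable is $O(s^{\lambda_i})$. Hence $K_\lambda=O(s^{\lambda_1+\dots+\lambda_k})$, and every monomial $z^\mu$ of $K_\lambda$ satisfies $\mu_1+\dots+\mu_k\leq\lambda_1+\dots+\lambda_k$.
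\end{proof}

We turn to the integrals. For $z=(z_1,\dots,z_{n-1})\in T_{n-1}$, let
\[
\Phi(y;z)=\frac{1-y^2}{p(y)}\prod_{j=1}^{n-1}\frac{1-yz_j^{\pm1}}{1-tyz_j^{\pm1}}.
\]
This function is holomorphic on the closed disc $|y|\leq1$, and $\Phi(0;z)=1$.

\begin{lemma}\label{lem:int}
Write $u(y)=g(y)p(1/y)/(1-y^{-2})$. For $h\in\cP_{n-1}$ and $f\in\cP_n$,
\begin{equation}\label{eq:int}
\langle S_uh,f\rangle_n=\int_{T_{n-1}}h(z)\Bigg(\oint_{|y|=1}g(y)f(z,y)\Phi(y;z)\frac{dy}{2\pi\sqrt{-1}\,y}\Bigg)\tilde\Delta^{(n-1)}(z)\,dT.
\end{equation}
In particular, if $r\geq1$ and $\deg f\leq r$, then
\begin{equation}\label{eq:adj}
\langle S_rh,f\rangle_n=\langle h,L_rf\rangle_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The term $y=z_n$ of \eqref{eq:S} is $g(y)h(z)/\Phi(1/y;z)$, and \eqref{eq:density} gives
\[
\tilde\Delta^{(n)}(z,y)=\frac1{2n}\,\Phi(y;z)\,\Phi(1/y;z)\,\tilde\Delta^{(n-1)}(z).
\]
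So the product of this term with $f\tilde\Delta^{(n)}$ is continuous on $T_n$, and its integral is $1/(2n)$ times the right side of \eqref{eq:int}. By $B_n$-invariance, all $2n$ terms contribute equally. This proves \eqref{eq:int}.

For $u=u_r$ with $r\geq1$, we have $g(y)=y^r$. If $\deg f\leq r$, then $y^rf(z,y)\Phi(y;z)$ is holomorphic on the disc. The inner integral is its value at $y=0$, which is $L_rf$.
\end{proof}

\begin{theorem}[Constant term]\label{thm:ct}
For every $n\geq0$,
\[
Z_n=\prod_{i=0}^{n-1}\frac{1-\tau t^{2n-2-i}}{[i+1]\prod_{0\leq j<k\leq3}(1-t^it_jt_k)}.
\]
\end{theorem}

\begin{proof}
Let $n\geq1$. We choose $u$ so that $S_u1$ is constant and the inner integrand in \eqref{eq:int} has a single pole in the disc:
\[
u(y)=\frac{(1-t^{2n-2}t_1t_2t_3\,y)(1-t_1/y)(1-t_2/y)(1-t_3/y)}{1-y^{-2}},\qquad
g(y)=\frac{1-t^{2n-2}t_1t_2t_3\,y}{1-t_0/y}.
\]
Lemma \ref{lem:comm} applies with $r=1$, $\alpha=-t^{2n-2}t_1t_2t_3$ and $\beta=t_1t_2t_3$. It gives $\deg S_u1\leq1$ and $L_1S_u1=0$, so $S_u1$ is indeed constant.

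To find the constant, take $t,t_1$ generic and set $z_j=t_1t^{j-1}$. Then $u(z_1)=0$, $\gamma(z_i,z_{i-1})=0$ for $i>1$, and $\gamma(1/z_i,z_{i+1})=0$ for $i<n$. Only the term $y=1/z_n$ of \eqref{eq:S} survives, and in it
\[
\prod_{j<n}\gamma(1/z_n,z_j)=\prod_{j<n}\frac{1-z_nz_{j+1}}{1-z_nz_j}\cdot\frac{1-t^{n-j+1}}{1-t^{n-j}}=\frac{1-z_n^2}{1-t_1z_n}\,[n].
\]
Multiplying by $u(1/z_n)$, we obtain
\begin{equation}\label{eq:const}
S_u1=[n]\prod_{1\leq j<k\leq3}(1-t^{n-1}t_jt_k).
\end{equation}
Both sides are polynomial in the parameters, so this holds for all $t,t_1$.

Now take $h=f=1$ in \eqref{eq:int}. By Cauchy's formula at $y=t_0$, the inner integral is
\[
(1-\tau t^{2n-2})\,\Phi(t_0;z)=\frac{1-\tau t^{2n-2}}{\prod_{k=1}^3(1-t_0t_k)}\prod_{j=1}^{n-1}\frac{1-t_0z_j^{\pm1}}{1-tt_0z_j^{\pm1}}.
\]
The last product changes $t_0$ into $tt_0$ in $\tilde\Delta^{(n-1)}$. Dividing by \eqref{eq:const} gives
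\[
Z_n(t_0,t_1,t_2,t_3)=\frac{(1-\tau t^{2n-2})\,Z_{n-1}(tt_0,t_1,t_2,t_3)}{[n]\prod_{k=1}^3(1-t_0t_k)\prod_{1\leq j<k\leq3}(1-t^{n-1}t_jt_k)},
\]
and the theorem follows by iteration.
\end{proof}

\begin{theorem}[Orthogonality and norms]\label{thm:orth}
For all partitions $\lambda,\mu$,
\[
\langle K_\lambda,K_\mu\rangle_n=\delta_{\lambda\mu}N_\lambda,\qquad\text{where}\quad N_\lambda=\frac{Z_{m_0(\lambda)}}{v_{\lambda+}}.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $r=\lambda_1\geq\mu_1$. If $r=0$, then $K_\lambda=K_\mu=1$ and the claim is the definition of $Z_n$. If $r\geq1$, then \eqref{eq:rec}, \eqref{eq:adj} and Theorem \ref{thm:tri} give
\[
\langle K_\lambda,K_\mu\rangle_n=\frac{v_{\widehat\lambda}}{v_\lambda}\,\langle K_{\widehat\lambda},L_rK_\mu\rangle_{n-1}=\delta_{\lambda_1\mu_1}\,\frac{v_{\widehat\lambda}}{v_\lambda}\,\langle K_{\widehat\lambda},K_{\widehat\mu}\rangle_{n-1}.
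\]
Since $m_0(\widehat\lambda)=m_0(\lambda)$, we have $v_{\widehat\lambda}/v_\lambda=v_{\widehat\lambda+}/v_{\lambda+}$, which completes the induction.
\end{proof}

For general $q$, the Koornwinder density is obtained from \eqref{eq:density}, up to a constant factor, by replacing every binomial $1-x$, including those in $p$, by $\prod_{k\geq0}(1-q^kx)$. The Koornwinder polynomial indexed by $\lambda$ is the element of $m_\lambda+\operatorname{span}\{m_\mu:\mu<\lambda\}$ that is orthogonal, for this density, to all $m_\mu$ with $\mu<\lambda$.

\begin{corollary}\label{cor:lim}
As $q\to0$, the Koornwinder polynomial indexed by $\lambda$ tends to $K_\lambda$. In particular, $K_\lambda$ does not depend on $a$ and $b$.
\end{corollary}

\begin{proof}
The defining conditions form a finite linear system whose coefficients are continuous in $q$. Its matrix is the Gram matrix of $\{m_\mu\}_{\mu<\lambda}$. By the three theorems, at $q=0$ its determinant is $\prod_{\mu<\lambda}N_\mu\neq0$ and its solution is $K_\lambda$.
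\end{proof}

\section{Nonsymmetric Hall--Littlewood polynomials of type BC}\label{sec:nonsym}

\subsection{Background and Notation}

The nonsymmetric closed formula of \cite{V} concerns polynomials indexed by partitions. We include it because its norms follow at once from Theorem \ref{thm:ct}; the orthogonality argument is essentially that of \cite{V}. The polynomials with other indices are reached in \cite{V} by letting $q\to0$ in a known Hecke algebra recursion, a step that we do not revisit.

Take $(t_0,t_1,t_2,t_3)=(a,b,c,d)$. For a partition $\lambda$, put
\[
E_\lambda=\prod_{\lambda_i>0}z_i^{\lambda_i}(1-c/z_i)(1-d/z_i),\qquad
\Delta^{(n)}=\prod_{i=1}^n\frac{1-z_i^2}{p(z_i)(1-c/z_i)(1-d/z_i)}\prod_{i<j}\frac{1-z_iz_j^{\pm1}}{1-tz_iz_j^{\pm1}}.
\]
For $\mu\in\mathbb{Z}^n$, let $\mu^+$ be the partition in the $B_n$-orbit of $\mu$, and write $\mu\prec\lambda$ if $\mu^+\leq\lambda$ and $\mu\neq\lambda$. The nonsymmetric Koornwinder density tends to $\Delta^{(n)}$ uniformly on $T_n$ as $q\to0$. The nonsymmetric Koornwinder polynomial $U_\lambda$ is the element of $z^\lambda+\operatorname{span}\{z^\mu:\mu\prec\lambda\}$ such that $U_\lambda z^{-\mu}$ integrates to zero against that density for all $\mu\prec\lambda$; see \cite[\S3.1]{V}.

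\subsection{Main Results}

\begin{theorem}
We have $E_\lambda\in z^\lambda+\operatorname{span}\{z^\mu:\mu\prec\lambda\}$. If $\mu^+\leq\lambda$ and $m=m_0(\lambda)$, then
\begin{equation}\label{eq:E}
\int_{T_n}E_\lambda\,z^{-\mu}\,\Delta^{(n)}\,dT=\delta_{\lambda\mu}\,v_{0^m}Z_m.
\end{equation}
For generic parameters, $\lim_{q\to0}U_\lambda=E_\lambda$.
\end{theorem}

\begin{proof}
Every monomial $z^\mu$ of $E_\lambda$ has $|\mu_i|\leq\lambda_i$ for all $i$, and $z^\lambda$ has coefficient $1$. This gives the first claim.

If $\lambda=0^n$, then $\mu=0^n$. The density $\Delta^{(n)}$ is $2^nn!\,\tilde\Delta^{(n)}$ times the term $w=1$ of $R_{0^n}$, so by symmetry its integral is $\langle R_{0^n},1\rangle_n=v_{0^n}Z_n$. If $\lambda_1\geq1$, the integrand in \eqref{eq:E} is $z_1^{\lambda_1-\mu_1}\Phi(z_1;z_2,\dots,z_n)$ times the integrand for $\widehat\lambda,\widehat\mu$ in the variables $z_2,\dots,z_n$. As $\mu_1\leq\lambda_1$, the integral over $z_1$ is $\delta_{\lambda_1\mu_1}$. When $\mu_1=\lambda_1$ we have $(\widehat\mu)^+\leq\widehat\lambda$, and \eqref{eq:E} follows by induction.

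The limit follows as in Corollary \ref{cor:lim} whenever the matrix $\big(\int_{T_n}z^{\mu-\nu}\Delta^{(n)}dT\big)_{\mu,\nu\prec\lambda}$ is invertible. Its determinant is analytic in the parameters. When they all vanish, $\Delta^{(n)}=\prod_i(1-z_i^2)\prod_{i<j}(1-z_iz_j^{\pm1})$ and the matrix is unitriangular in the lexicographic order. So the determinant is generically nonzero.
\end{proof}

\end{document}
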